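\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Hypersurface deformation brackets, Finsler spacetimes,
and Birkhoff's theorem at every derivative order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that every local realization of Dirac's hypersurface deformation brackets
with non-degenerate structure function determines a formal Finsler spacetime,
whose Cartan tensor is the obstruction to a covariant line element.
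In spherical symmetry we classify, on shell and near generic points,
the regular vacuum Hamiltonian constraints of arbitrary derivative order.
As an application, we prove Birkhoff's theorem for every such theory
with more than one vacuum, and we find the geometry
of the holonomy modified black holes of loop quantum gravity.
\end{abstract}

\noindent
\emph{Keywords and phrases:} hypersurface deformation brackets, Finsler geometry,
Birkhoff's theorem, emergent modified gravity, matrix differential operators.

\medskip
\noindent
\emph{Mathematics Subject Classification (2020):} 83C05 (Primary) 53B40, 70H45, 83D05, 16S32 (Secondary)

\tableofcontents

\section{Introduction}

In canonical gravity, general covariance is encoded in the Poisson brackets of the constraints.
Let $H$ be the Hamiltonian constraint and $D_a$, $a=1,\dots,d$, the diffeomorphism constraints.
For a lapse $N$ and a shift $S$, put $H[N]=\int NH$ and $D[S]=\int S^aD_a$.
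Dirac's \emph{hypersurface deformation brackets} are
\begin{equation}\label{hd}
\begin{gathered}
\{D[S],D[\tilde S]\}=D\big[[S,\tilde S]\big]\,,\qquad
\{D[S],H[N]\}=H[S^a\partial_aN]\,,\\
\{H[N],H[\tilde N]\}=D\big[\beta^{ab}(N\partial_b\tilde N-\tilde N\partial_bN)\big]\,.
\end{gathered}
\end{equation}
In general relativity the \emph{structure function} $\beta^{ab}$ is the inverse spatial metric.
Then \eqref{hd} are the commutators of deformations of a hypersurface \cite{Tei73,HKT76}
in the spacetime with line element
\begin{equation}\label{line}
-N^2dt^2+(\beta^{-1})_{ab}(dx^a+S^adt)(dx^b+S^bdt)\,.
\end{equation}

Models of loop quantum gravity give other solutions of \eqref{hd},
usually called anomaly-free modifications.
In the best known spherically symmetric one, the classical $\beta$
is multiplied by the cosine of a component of the extrinsic curvature \cite{BPR14,BBY18}.
These models raise two problems.

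The first is to identify the spacetime geometry that they describe.
In general it is not pseudo-Riemannian, and it has been regarded as a non-classical
spacetime structure \cite{BP12,BBBD16,Boj21}.
Bojowald and Duque \cite{BD23} showed that \eqref{line} is gauge independent
exactly when $\{\beta^{ab},H[N]\}$ contains no derivatives of $N$ on shell.
This is the \emph{covariance condition}.
As far as we know, no general description of the geometry has been given when it fails.

The second is to find all anomaly-free modifications of spherically symmetric vacuum gravity,
and to decide whether Birkhoff's theorem holds for them.
The covariant ones have been classified within families of constraints having at most
two spatial derivatives \cite{BD23,AB24,ZLMY24}.
For such a family there is a Birkhoff theorem, and a prescribed one-parameter family
of static metrics can be realized, see \cite{ZC26}.
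However, an effective constraint may contain any number of derivatives.
It is then a differential equation of high order,
and one might expect its solutions to carry many constants besides the mass.

In this paper we solve both problems locally, with no bound on the number of derivatives.

Our first result is Theorem \ref{thm:finsler}, which holds in any dimension and for any field content.
It says that the gauge transformations generated by \eqref{hd} are always the deformations
of a hypersurface in a \emph{Finsler} spacetime, and that this spacetime is unique.
The covariance condition is the vanishing of its Cartan tensor.

Our second result concerns spherical symmetry. Here $d=1$, there are two canonical pairs
$(r,p)$, $(k,e)$, where $r$ is the square of the areal radius, and $D=pr'+ek'$.
For any function $g(r,k,w)$ with $gg_{ww}\neq0$, each of the constraints
\begin{align}
H&=g\,k'-g_w\,D/r'\,,\qquad w=e/r'\,, \tag{I}\label{I}\\
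H&=g\,e-g_w\,D/r'\,,\qquad\ w=k'/r'\,, \tag{II}\label{II}
\end{align}
satisfies \eqref{hd}. Theorem \ref{thm:class} states that every regular vacuum theory,
covariant or not, is equivalent on shell to one of these first order theories.
It also determines when two of them are equivalent.
A theory of type \eqref{II} has a single vacuum.
A theory of type \eqref{I} has a one-parameter family of vacua, each with a Killing vector
(Corollary \ref{cor:birkhoff}).

The main step is an index computation.
The Frechet derivative of $(H,D)$ has a greatest left divisor $L$.
The constants carried by the solutions are counted by $L$,
and the gauge transformations fixing a solution are counted by its adjoint $L^*$.
So the two numbers agree, and the brackets \eqref{hd} force the second one to be at most $1$.

Several ingredients are due to others.
That a spacetime with a general dispersion relation leads to the brackets \eqref{hd}
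was shown in \cite{GSWW12,DSSW16}; Theorem \ref{thm:finsler} is the converse.
Its proof uses the algebroid point of view of \cite{BFW13},
and the description of Finsler structures by coframes, as in \cite{Bry02}.
Restrictions imposed on the structure function by the Jacobi identity are studied in \cite{BDS24}.
The index computation adapts the maximal isotropy of minimal fractional decompositions
from \cite{CDSK14,DSK13}.
It is a Hamiltonian counterpart of the correspondence between reducibility parameters
and conservation laws \cite{BBH00}.
For general relativity, the form \eqref{I} goes back to Kucha\v r \cite{Kuc94}.

All our results are local, and we do not treat points where $\det\beta=0$.
The Finsler structure is obtained on an open cone of conormals, and we make no claim about light cones.
For a general theory its existence is proved in formal power series,
since the equations of motion need not be well posed; in the spherical vacuum case it is analytic.
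We do not classify the terms of $H$ that are quadratic in the constraints,
which have no effect in vacuum.

\section{Isotropic matrix differential operators}

Let $\mc K$ be a differential field with derivation $\partial$, and let $\mc R=\mc K[\partial]$.
This is a left and right Euclidean domain, and its skewfield of fractions $\mc K(\partial)$
consists of the rational pseudodifferential operators.
We view $\mc R^n$ as a left module of row vectors, on which matrices act from the right.
The adjoint of a matrix differential operator $P$ is denoted by $P^*$.

\begin{proposition}\label{prop:index}
Let $J$ be an invertible constant $2n\times2n$ matrix.
Let $\ell$ be an $n\times2n$ matrix over $\mc R$ with linearly independent rows,
such that $\ell J\ell^*=0$. Then the kernel and the cokernel of
$$
\rho:\ \mc R^{2n}/\mc R^n\ell\to\mc R^n\,,\qquad a\mapsto aJ\ell^*\,,
$$
have the same finite dimension over $\mc K$.
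\end{proposition}

\begin{proof}
By the Euclidean algorithm on columns, $\ell=(L,0)U$, where $U$ is invertible over $\mc R$
and $L$ is a triangular $n\times n$ matrix.
Its diagonal entries are non-zero, since the rows of $\ell$ are independent.
Thus $\ell=L\ell_0$, where $\ell_0$ consists of the first $n$ rows of $U$.
Since $L$ and $L^*$ are invertible over $\mc K(\partial)$, we have $\ell_0J\ell_0^*=0$.

The matrix $\ell_0$ has a right inverse over $\mc R$, so $\ell_0^*$ has a left inverse.
Hence $a\mapsto aJ\ell_0^*$ induces a surjection
$\rho_0:\mc R^{2n}/\mc R^n\ell_0\to\mc R^n$.
Its source is free of rank $n$ and $\mc R$ is Noetherian, so $\rho_0$ is bijective.
Now $\rho$ is the composition of the projection onto $\mc R^{2n}/\mc R^n\ell_0$,
of $\rho_0$, and of right multiplication by $L^*$, which is injective. Therefore
$$
\ker\rho\simeq\mc R^n/\mc R^nL\,,\qquad \operatorname{coker}\rho=\mc R^n/\mc R^nL^*\,.
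$$
Both $L$ and $L^*$ are triangular, so both spaces have dimension $\sum_i\operatorname{ord}L_{ii}$.
\end{proof}

\begin{remark}
If $J$ is the standard symplectic matrix and $\ell=(A,B)$ with $B$ non-degenerate,
then $\ell J\ell^*=0$ says that $B^{-1}A$ is selfadjoint.
Removing $L$ gives its minimal fractional decomposition.
The bijectivity of $\rho_0$ is the analogue of the maximal isotropy
established for skewadjoint operators in \cite{CDSK14} and used in \cite{DSK13}.
\end{remark}

\section{Hypersurface deformation structures}

\subsection{Definition}

Let $\phi=(\phi^i)$ be finitely many fields on $\R^d$, with the canonical bracket
$\{\phi,\int f\}=J\frac{\delta f}{\delta\phi}$, where $J$ is constant, skewsymmetric and invertible.
Fix an infinite jet $\sigma$ of the fields.
Let $\mc V$ be the algebra of germs at $\sigma$ of real analytic functions
of finitely many derivatives $\partial^I\phi^i$, with the total derivatives $\partial_a$.
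Brackets are understood as in the formal calculus of variations,
with $N$ and $S$ arbitrary functions of $x$.

\begin{definition}
A \emph{hypersurface deformation structure} consists of elements
$H,D_a,\beta^{ab}\in\mc V$ satisfying \eqref{hd}, such that:
\begin{enumerate}
\item[(i)] $H$, $D_a$ and all their total derivatives vanish at $\sigma$;
\item[(ii)] $\beta$ is symmetric, is invertible at $\sigma$, and is a spatial tensor,
i.e.\ $\{\beta,D[S]\}=\mc L_S\beta$.
\end{enumerate}
\end{definition}

Let $\mc I\subset\mc V$ be the differential ideal generated by the constraints.
Its zero set $\Sigma$ is the \emph{constraint manifold},
and $\mc A=\mc V/\mc I$ is the algebra of \emph{on-shell functions}.

For $\xi=(N,S)$, put $Z_\xi f=\{f,H[N]+D[S]\}$.
This is a linear differential expression in $\xi$.
By \eqref{hd}, its coefficients lie in $\mc I$ if $f$ does, so $Z_\xi$ is defined on $\mc A$.
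By the Jacobi identity, on $\mc A$ we have
\begin{equation}\label{comm}
[Z_\xi,Z_{\tilde\xi}]=-Z_{[\xi,\tilde\xi]}\,,
\end{equation}
where
$$
[\xi,\tilde\xi]=\Big(S^a\partial_a\tilde N-\tilde S^a\partial_aN\,,\
[S,\tilde S]^a+\beta^{ab}(N\partial_b\tilde N-\tilde N\partial_bN)\Big)\,.
$$
Indeed, the terms produced by the dependence of $\beta$ on the fields lie in $\mc I$.

\subsection{The differential $Q$}

Let $\Lambda=\bigoplus_j\Lambda^j$ be the exterior algebra over $\mc A$
on the odd generators $N_I=\partial^IN$ and $S^a_I=\partial^IS^a$.
Define an odd derivation $Q$ of $\Lambda$, commuting with all $\partial_a$, by
\begin{equation}\label{Q}
Qf=Z_\xi f\quad(f\in\mc A)\,,\qquad QN=S^aN_a\,,\qquad QS^a=S^bS^a_b+\beta^{ab}NN_b\,.
\end{equation}

\begin{lemma}[cf.\ \cite{BDS24}]\label{lem:Q}
We have $Q^2=0$, and there are $\kappa^{ab},C^{abc}\in\mc A$ such that
\begin{equation}\label{Qbeta}
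Q\beta^{ab}=S^c\partial_c\beta^{ab}-\beta^{cb}S^a_c-\beta^{ac}S^b_c+\kappa^{ab}N+C^{abc}N_c\,.
\end{equation}
\end{lemma}

\begin{proof}
A priori $Q\beta^{ab}=\mc L_S\beta^{ab}+\sum_IC^{ab,I}N_I$. Put
$$
T^a=\sum_{I,b}C^{ab,I}N_INN_b\,.
$$
The operator $Q^2$ is an even derivation, and it vanishes on $\mc A$ by \eqref{comm}. Next,
$$
Q^2N=\beta^{ab}NN_bN_a-S^aS^bN_{ab}=0\,.
$$
In $Q^2S^a$ the terms cubic in $S$ cancel by the Jacobi identity for vector fields.
Writing $U^a=\beta^{ab}NN_b$, the other terms of $Q(S^bS^a_b)$ add up to $-\mc L_SU^a$,
while $QU^a=\mc L_SU^a+T^a$. Hence $Q^2S^a=T^a$, and
$$
0=Q(Q^2\beta)=Q^2(Q\beta)=\mc L_T\beta\,.
$$

Lower the indices with $\beta^{-1}$.
The last equation says that $\partial_aT_b+\partial_bT_a$ is an $\mc A$-linear combination of the $T_c$.
Identify cubic expressions in the $N_I$ with skewsymmetric polynomials over $\mc A$
in $\lambda^1,\lambda^2,\lambda^3\in\R^d$.
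On terms of top degree, $\partial_a$ acts as multiplication by $\lambda^1_a+\lambda^2_a+\lambda^3_a$,
which is injective. Taking $b=a$, we see that the top degree part of $(T_a)$ vanishes.
So $T=0$ and $Q^2=0$.

Finally, the monomials $N_INN_b$ with $|I|\geq2$ are linearly independent.
Hence $T=0$ gives $C^{ab,I}=0$ for $|I|\geq2$.
\end{proof}

Thus the covariance condition of \cite{BD23} is the single equation $C^{abc}=0$.

\section{The Finsler spacetime of a hypersurface deformation structure}

\subsection{Hypersurfaces in a Finsler spacetime}

By a \emph{Finsler structure} on a $(d+1)$-dimensional manifold $\mc M$ we mean a positive function $h$
on an open conic subset of $T^*\mc M\setminus0$, homogeneous of degree $1$,
such that $\nabla^2(h^2)$ is non-degenerate.
Here $\nabla$ is differentiation along the fibres, and any signature is allowed.
The Legendre transform turns $h$ into a Finsler function on an open cone in $T\mc M$.
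The \emph{Cartan tensor} is $\frac12\nabla^3(h^2)$.
It vanishes if and only if $h^2$ is locally a quadratic form,
i.e.\ the structure is pseudo-Riemannian.

Let $X:\R^d\to\mc M$ be a local embedding with a conormal $\nu$ such that $h(\nu)=1$.
Its \emph{unit normal} is $n=\nabla h(\nu)$, and $\nu(n)=1$ by homogeneity.
We denote by $(\nu,\epsilon^a)$ the coframe dual to the frame $(n,\partial_aX)$.

\subsection{Gauge evolutions}

Let $B$ be a space of parameters $b$.
In this section functions of $(b,x)$ may be smooth germs, analytic germs,
or formal power series at the origin.
The Frobenius theorem and the constant rank theorem hold in all three settings.

\begin{definition}
A \emph{gauge evolution} over $B$ is a homomorphism $\Phi$ of graded algebras from $\Lambda$
to the algebra of forms in the $db^i$ with coefficients functions of $(b,x)$, such that
$$
\Phi\circ\partial_a=\partial_a\circ\Phi\,,\qquad \Phi\circ Q=d_B\circ\Phi\,,\qquad
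\Phi(f)(0,0)=f(\sigma)\quad(f\in\mc A)\,.
$$
It is \emph{full} if the $1$-forms $\Phi(N),\Phi(N_1),\dots,\Phi(N_d)$ are linearly independent at the origin.
\end{definition}

We usually omit $\Phi$ from the notation.
For $\dim B=1$, a gauge evolution is a solution of the constraints and of Hamilton's equations,
with an arbitrary lapse and shift.
For $\dim B=2$ it is a family of gauge equivalent solutions,
and the last two equations in \eqref{Q} are the usual transformation laws of the lapse and the shift.
Fullness means that the parameters can both advance the slice and tilt it in every direction.

\begin{definition}
A \emph{realization} of a gauge evolution is a germ of a Finsler manifold $(\mc M,h)$,
together with a family of embeddings $X(b,\cdot):\R^d\to\mc M$ with unit conormals $\nu$, such that
\begin{equation}\label{real}
d_BX=N\,n+S^a\,\partial_aX\,,\qquad \beta^{ab}=-\nabla^2h(\epsilon^a,\epsilon^b)\,.
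\end{equation}
The germ is taken at $\nu(0,0)$, and the derivatives of $h$ are evaluated at $\nu$.
\end{definition}

If $h^2$ is quadratic, then \eqref{real} says that the metric inverse to $-h^2$ has the form \eqref{line}.

\subsection{Reconstruction of spacetime}

\begin{theorem}\label{thm:finsler}
Consider an arbitrary hypersurface deformation structure.
\begin{enumerate}
\item[(a)] Every full gauge evolution has a realization, which is unique up to isomorphism.
\item[(b)] In this realization $C^{abc}=\frac12\nabla^3(h^2)(\epsilon^a,\epsilon^b,\epsilon^c)$.
The realization is pseudo-Riemannian if and only if $C^{abc}$ vanishes along the evolution.
\item[(c)] Full formal gauge evolutions exist, and they all give the same formal Finsler germ.
Every formal gauge evolution, full or not, has a realization in this germ.
\end{enumerate}
\end{theorem}

\begin{proof}
On $P=B\times\R^d$ consider the $1$-forms $\theta^a=dx^a+S^a$.
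Since $d=d_B+dx^a\partial_a$, equations \eqref{Q} become
\begin{equation}\label{struct}
dN=\theta^a\wedge N_a\,,\qquad d\theta^a=\theta^b\wedge S^a_b+\beta^{ab}N\wedge N_b\,.
\end{equation}
By fullness the $2d+1$ forms $N,\theta^a,N_a$ are independent.
By \eqref{struct} the system $N=\theta^a=0$ is integrable.
Let $X:P\to\mc M$ be the projection onto its local leaf space.
At each point of $P$ there is a unique basis $(\nu,\epsilon^a)$ of the corresponding cotangent space
of $\mc M$ such that $N=X^*\nu$ and $\theta^a=X^*\epsilon^a$.

Let $Y$ be a vector field tangent to the fibres of $X$.
Along a fibre, $\nu$ and $\epsilon^a$ lie in a fixed vector space.
Cartan's formula and \eqref{struct} give
\begin{equation}\label{vert}
Y\nu=-N_a(Y)\,\epsilon^a\,,\qquad
Y\epsilon^a=-S^a_b(Y)\,\epsilon^b-\beta^{ab}N_b(Y)\,\nu\,.
\end{equation}
The numbers $N_a(Y)$ can be prescribed arbitrarily.
Hence $\nu:P\to T^*\mc M$ has constant rank $2d+1$.
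Its image is a hypersurface whose vertical tangent space is spanned by the $\epsilon^a$,
so it is transversal to the rays.
Let $h$ be the function, homogeneous of degree $1$, which equals $1$ on this hypersurface.

The vector $n=\nabla h(\nu)$ satisfies $\nu(n)=1$ and $\epsilon^a(n)=0$.
We also have $\nu(\partial_aX)=0$ and $\epsilon^b(\partial_aX)=\delta^b_a$.
Therefore $dX=Nn+\theta^a\partial_aX$, which gives the first equation in \eqref{real}.
Applying $Y$ to $\epsilon^a(n)=0$ and using \eqref{vert}, we get
$$
\big(\beta^{ab}+\nabla^2h(\epsilon^a,\epsilon^b)\big)N_b(Y)=0\,,
$$
which gives the second one.
By homogeneity $\nabla^2h(\nu,\cdot)=0$.
So the matrix of $\frac12\nabla^2(h^2)$ in the basis $(\nu,\epsilon^a)$ is
$\operatorname{diag}(1,-\beta)$, and it is non-degenerate.

Conversely, in any realization $dX=Nn+\theta^a\partial_aX$.
Thus $X$ is a submersion whose fibres are the leaves of $N=\theta^a=0$, and $X^*\nu=N$.
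This determines $\mc M$ and the hypersurface $h=1$, proving (a).

Now apply $Y$ to the second equation in \eqref{real}.
By \eqref{Qbeta}, the left side gives
$$
-\beta^{cb}S^a_c(Y)-\beta^{ac}S^b_c(Y)+C^{abc}N_c(Y)\,.
$$
By \eqref{vert}, the right side gives the same expression with
$\nabla^3h(\epsilon^a,\epsilon^b,\epsilon^c)$ in place of $C^{abc}$.
Since $h(\nu)=1$ and $\epsilon^a(n)=0$, the tensors $\nabla^3h$ and $\frac12\nabla^3(h^2)$
agree on the $\epsilon^a$.
Moreover $\nabla^3(h^2)(\nu,\cdot,\cdot)=0$ by homogeneity. This proves (b).

For (c), let $\Phi$ be any formal gauge evolution over $B$.
There is always the trivial one, with $B$ a point,
which sends $f\in\mc A$ to its Taylor series at $\sigma$ and sends $N,S$ to zero.
Adjoin to $\Lambda$ the coordinates $x^a$, formal parameters $s_0,\dots,s_d$, and their differentials.
Let $\iota$ be the odd derivation which kills $\mc A,x,s,ds$ and all $S^a_I$, and satisfies
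$$
\iota N_I=\partial^I(s_0+s_ax^a)\,.
$$
The supercommutator $E=[Q+d_s,\iota]$ is a derivation of degree zero.
It commutes with $\partial_a$, and with $Q+d_s$ because $Q^2=0$.
It raises the total degree in $(s,ds)$ by one, so $\exp E$ is a well defined automorphism.
Hence $\tilde\Phi=\Phi\circ\exp E$ is a formal gauge evolution over $B\times\R^{d+1}$.
At the origin the $ds$-components of $N$ and $N_a$ are $ds_0$ and $ds_a$, so $\tilde\Phi$ is full.

The restriction of $\tilde\Phi$ to $s=0$ is $\Phi$.
Its restriction to $b=0$ is a full evolution $\Phi_\sigma$ which does not depend on $\Phi$.
The realization of $\tilde\Phi$ restricts to realizations of both.
By the uniqueness in (a), its Finsler germ is that of $\Phi_\sigma$,
and it is also that of $\Phi$ if $\Phi$ is full.
\end{proof}

\section{Spherically symmetric vacuum theories}

\subsection{Notation and assumptions}

From now on $d=1$, and a prime denotes $\partial$.
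The fields are two canonical pairs $(r,p)$ and $(k,e)$, and
$$
D=pr'+ek'\,.
$$
In the usual variables, $r=E^x$, $p=-K_x$, $k=K_\varphi$, $e=E^\varphi$.

We write $\langle\cdots\rangle$ for a linear span.
An element $f\in\mc A$ is a \emph{spacetime scalar} if $Qf\in\langle N,S\rangle$.
Since $\int D$ generates $\partial$, we then have $Qf=\dot fN+f'S$ for some $\dot f\in\mc A$.

\begin{definition}\label{def:vac}
A \emph{vacuum theory} is a hypersurface deformation structure on these fields, with this $D$, such that:
\begin{enumerate}
\item[(i)] $r$ is a spacetime scalar, and $r'(\sigma)\neq0$;
\item[(ii)] after $p$ is eliminated by means of $D=0$, the constraint $H$ is an invertible multiple
of $\psi^{(m)}-F$, where $\psi$ is one of $r,k,e$, and $F$ does not involve $\psi^{(j)}$ for $j\geq m$.
\end{enumerate}
\end{definition}

The first part of (i) says that the areal radius is a function on spacetime.
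It is automatic if $H$ contains no derivatives of $p$.
Condition (ii) is the usual regularity of the constraints.
If $H|_{D=0}$ has non-zero differential on its zero set,
then (ii) holds on a dense open part of that set, by the implicit function theorem.

By (ii), the derivatives of $D$ and of $\psi^{(m)}-F$ can be taken as coordinates in place of
the $p^{(j)}$ and $\psi^{(m+j)}$.
So $\mc A$ is the algebra of analytic germs in the remaining coordinates.
It is a domain, and we denote its field of fractions by $\mc K$.
Moreover, $\mc I/\mc I^2$ is a free $\mc A[\partial]$-module with basis $H,D$,
and we have an exact sequence
\begin{equation}\label{conormal}
0\to\mc I/\mc I^2\xrightarrow{\ d\ }\mc A[\partial]^4\to\Omega_{\mc A}\to0\,.
\end{equation}
Here the middle term has basis $dr,dk,dp,de$, and $\Omega_{\mc A}$ is the module of $1$-forms on $\Sigma$.

The conditions of Definition \ref{def:vac} persist at the points of $\Sigma$ near $\sigma$.
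A statement holds \emph{at a generic point} if it holds, with $\sigma$ replaced by that point,
outside the zero set of a non-zero element of $\mc A$.

\begin{definition}
Two vacuum theories are \emph{equivalent} if there is an isomorphism of their algebras $\mc A$,
given by an analytic substitution, which preserves $r$ and commutes with $\partial$ and $Q$.
\end{definition}

Thus an equivalence is an invertible local change of variables on the constraint manifold.
It identifies the solutions of the two theories for every choice of lapse and shift.

\subsection{Normal forms}

Let $g(r,k,w)$ be analytic with $gg_{ww}\neq0$, and put
$$
V=-g_w\,,\qquad W=g-wg_w\,.
$$

\begin{proposition}\label{prop:normal}
Each of \eqref{I} and \eqref{II} is a vacuum theory, with $\beta=-gg_{ww}/r'^2$.
For type \eqref{I}, $\Sigma$ is given by $p=k'=0$, and
\begin{equation}\label{QI}
Qr=VN+r'S\,,\qquad Qk=0\,,\qquad Qe=(WN+eS)'\,.
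\end{equation}
For type \eqref{II}, $\Sigma$ is given by $p=e=0$, and
\begin{equation}\label{QII}
Qr=VN+r'S\,,\qquad Qk=WN+k'S\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $(\tau,\pi)=(e,k')$ for type \eqref{I}, and $(\tau,\pi)=(k',e)$ for type \eqref{II}.
In both cases
$$
w=\tau/r'\,,\qquad H=Vp+W\pi\,,\qquad D=r'p+\tau\pi\,.
$$
Since $W-wV=g\neq0$, the constraints are equivalent to $p=\pi=0$, and $H|_{D=0}=g\pi$.
Hamilton's equations give \eqref{QI} and \eqref{QII}.
As $w$ is a spatial scalar, $H$ is a density of weight $1$ and $\beta$ has weight $-2$.
It remains to check the last bracket in \eqref{hd}.

The functions $p,\pi$ Poisson commute.
For a field independent function $\varepsilon$ we have
$\{r,\int\varepsilon p\}=\varepsilon$ and $\{\tau,\int\varepsilon\pi\}=\varepsilon'$.
The brackets among $r,r',k,\tau$ contain no derivatives of the $\delta$-function.
Terms proportional to $N\tilde N$ cancel by skewsymmetry, so we only need the coefficient of $\tilde N'$
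in the variation of $w$ produced by $p$ and $\pi$. This coefficient is $(W-wV)/r'=g/r'$. Hence
$$
\{H[N],H[\tilde N]\}=\int(N\tilde N'-\tilde NN')\,\frac g{r'}\,(V_wp+W_w\pi)\,.
$$
Since $V_w=-g_{ww}$ and $W_w=wV_w$, the last factor is $-g_{ww}D/r'$.
\end{proof}

\subsection{The classification theorem}

\begin{theorem}\label{thm:class}
\begin{enumerate}
\item[(a)] At a generic point, a vacuum theory of any derivative order is equivalent
to a normal form of exactly one of the types \eqref{I}, \eqref{II}.
\item[(b)] Two normal forms of the same type are equivalent if and only if
the graphs of their functions $g$ are related by an invertible transformation of the form
\begin{align*}
(k,w,g)&\mapsto\big(\tilde k(k),\ a(k)w+b(r,k),\ a(k)g\big)&&\text{for type \eqref{I}}\,,\\
(k,w,g)&\mapsto\big(\tilde k(r,k),\ \tilde k_r+\tilde k_kw,\ \tilde k_kg\big)&&\text{for type \eqref{II}}\,.
\end{align*}
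\item[(c)] Suppose that the theory in (a) is of type \eqref{I}.
Then one can choose the normal form, and a representative $M\in\mc V$
of the function corresponding to its variable $k$, so that
$$
H\equiv g\,M'-g_w\,D/r'\pmod{\mc I^2}\,.
$$
\end{enumerate}
\end{theorem}

We first construct coordinates on $\Sigma$.
If $f$ is a spacetime scalar, then \eqref{Q} gives
$0=Q^2f=(Q\dot f-\beta f'N'-\dot f'S)\,N$. Hence
\begin{equation}\label{Qdot}
Q\dot f\in\beta f'N'+\dot f'S+\mc AN\,.
\end{equation}
Put $v=\dot r$ and $z=\beta r'^2$, so that $z$ is invertible. For some $u\in\mc A$ we have
\begin{equation}\label{Qrv}
Qr=vN+r'S\,,\qquad Qv=uN+\frac z{r'}N'+v'S\,.
\end{equation}

\begin{lemma}\label{lem:coord}
At a generic point there is a spacetime scalar $y$ with the following properties.
\begin{enumerate}
\item[(a)] The functions $y,\ r^{(j)},\ v^{(j)}$, $j\geq0$, are coordinates on $\Sigma$.
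\item[(b)] If $Qf\in\langle N,S,N'\rangle$, then $f$ is a function of $r,y,v$, and
\begin{equation}\label{fv}
Qf\equiv f_v\,\frac z{r'}\,N'\pmod{\langle N,S\rangle}\,.
\end{equation}
\item[(c)] The element $\dot y-vy'/r'$ is either zero or invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Omega=\mc K\otimes_{\mc A}\Omega_{\mc A}$ and $\Lambda_{\mc K}=\mc K\otimes_{\mc A}\Lambda$.
Consider the $\mc K[\partial]$-linear map
$$
\rho:\ \Omega\to\Lambda^1_{\mc K}\,,\qquad df\mapsto Qf\,.
$$
Let $\ell$ be the Frechet derivative of $(H,D)$, reduced modulo $\mc I$.
By \eqref{conormal}, its two rows are independent and $\Omega=\mc R^4/\mc R^2\ell$.
Hamilton's equations read $Q\phi=J\ell^*(N,S)^T$, and $\ell J\ell^*=0$ because $Z_\xi$ preserves $\mc I$.
So $\rho$ is the map of Proposition \ref{prop:index},
and its kernel and cokernel have the same finite dimension.

Order the basis of $\Lambda^1_{\mc K}$ as $N<S<N'<S'<N''<\cdots$.
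By \eqref{Qrv}, the leading terms of $Qr^{(j)}$ and $Qv^{(j)}$ are, respectively,
\begin{equation}\label{lead}
r'\,S^{(j)}\qquad\text{and}\qquad\frac z{r'}\,N^{(j+1)}\,.
\end{equation}
Hence the forms $dr^{(j)},dv^{(j)}$ are independent, $\rho$ is injective on their span $\Omega_0$, and
$\Lambda^1_{\mc K}=\rho(\Omega_0)\oplus\mc KN$.
The induced map $\Omega/\Omega_0\to\Lambda^1_{\mc K}/\rho(\Omega_0)\simeq\mc K$
has the same kernel and cokernel as $\rho$. Therefore
$$
\dim_{\mc K}\Omega/\Omega_0=1\,.
$$
Choose $\alpha\notin\Omega_0$. Subtracting an element of $\Omega_0$,
we may assume that $\rho(\alpha)=\gamma N$ with $\gamma\in\mc K$.

Let $\Theta=\langle dr,\alpha\rangle$. By \eqref{lead}, $\Theta=\rho^{-1}\langle N,S\rangle$.
So $\rho$ induces an injective map $\Omega/\Theta\to\Lambda^1_{\mc K}/\langle N,S\rangle$,
and hence an injective map of the exterior squares.
Extend $\rho$ multiplicatively to all forms.
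Since $Q^2=0$, we have $\rho\circ d=Q\circ\rho$.
Thus $\rho(d\alpha)=(Q\gamma)N+\gamma SN'$ lies in the ideal generated by $N$ and $S$.
It follows that $d\alpha\in\Theta\wedge\Omega$.

The forms $\alpha,dr^{(j)},dv^{(j)}$ are a basis of $\Omega$.
Move to a point where $\alpha$ is regular, where $\gamma$ is zero or invertible,
and where the coefficients of $dk,dp,de,\partial\alpha$ in this basis are regular.
These are finitely many generic conditions, and linear independence over $\mc K$ persists by analyticity.
The $\mc A$-span of the basis is now stable under $\partial$ and contains the differentials of the fields.
So we have a basis of $\Omega_{\mc A}$ over $\mc A$.

The forms $dr,\alpha$ involve only finitely many coordinates.
By the Frobenius theorem there is $y\in\mc A$ such that $\langle dr,dy\rangle=\langle dr,\alpha\rangle$ over $\mc A$.
Then $y$ is a spacetime scalar, and $dy,dr^{(j)},dv^{(j)}$ is a basis of $\Omega_{\mc A}$.
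In particular these differentials are independent at the point,
and the differential of any $f\in\mc A$ is a combination of finitely many of them.
This proves (a).
Part (b) follows from \eqref{lead} and \eqref{Qrv}.
Finally, $Qy-(y'/r')Qr=(\dot y-vy'/r')N$, and this is an invertible multiple of $\gamma N$, proving (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $y$ be as in Lemma \ref{lem:coord}, and put $w_0=y'/r'$ and $g_0=\dot y-vw_0$.
By \eqref{Qbeta} the terms in $S'$ cancel in $Qz$, so $z$ is a function of $r,y,v$.
Modulo $\langle N,S\rangle$ we have $Qw_0\equiv g_0N'/r'$, and $Q\dot y\equiv\beta y'N'$ by \eqref{Qdot}.
By Lemma \ref{lem:coord}(b), $w_0$ and $\dot y$ are functions of $r,y,v$, and
\begin{equation}\label{w0}
\partial_vw_0=g_0/z\,,\qquad \partial_v\dot y=w_0\,.
\end{equation}

In each of the two cases below we find functions $g$ and $w$ of $r,y,v$, with $g$ invertible, such that
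\begin{equation}\label{gw}
w_v=g/z\,,\qquad g_v=-v\,w_v\,.
\end{equation}
The first equation allows us to use $w$ as a variable in place of $v$.
Then \eqref{gw} becomes $v=-g_w$ and $z=-gg_{ww}$.
In particular $gg_{ww}\neq0$, and $V=v$, $W=g+vw$.

\emph{Case 1: $g_0$ is invertible.}
Take $g=g_0$ and $w=w_0$. Equations \eqref{gw} follow from \eqref{w0}.
Since $y'=wr'$ and $w_v\neq0$, the functions $r^{(j)},y^{(j)}$, $j\geq0$, are coordinates on $\Sigma$.
We have $Qr=VN+r'S$ and $Qy=WN+y'S$. This is \eqref{QII} with $k=y$.

\emph{Case 2: $g_0=0$.}
By \eqref{w0}, $w_0$ depends only on $r$ and $y$, and $Qy=w_0\,Qr$.
Let $M(r,y)$ be a first integral of the equation $dy/dr=w_0$, with $M_y\neq0$.
Then $QM=0$ and $M'=0$. We replace $y$ by $M$.

By \eqref{Q} and \eqref{Qrv},
\begin{align*}
0=Q^2v={}&(Qu)N+uSN'+Q\Big(\frac z{r'}\Big)N'+\frac z{r'}(SN')'\\
&+(Qv)'S+v'(SS'+\beta NN')\,.
\end{align*}
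All terms except the first lie in the ideal generated by $S$ and $N'$.
Hence $Qu\in\langle N,S,N'\rangle$, and $u$ is a function of $r,M,v$.
The coefficient of $NN'$ now gives
$$
vz_r+uz_v-zu_v=0\,.
$$
This says that the form $(u\,dr-v\,dv)/z$ is closed for fixed $M$.
So there is an invertible function $g(r,M,v)$ with $g_r=ug/z$ and $g_v=-vg/z$, or equivalently
\begin{equation}\label{gprime}
g'=\frac gz\,(ur'-vv')\,.
\end{equation}
Choose $w(r,M,v)$ with $w_v=g/z$. Then \eqref{gw} holds.

Put $\tau=wr'$. Since $WN+\tau S=gN+w\,Qr$, we get
\begin{equation}\label{Qtau}
\begin{aligned}
Q\tau-(WN+\tau S)'&=r'Qw-w'Qr-(gN)'\\
&=w_v\,(r'Qv-v'Qr)-(gN)'\\
&=\Big(\frac gz(ur'-vv')-g'\Big)N\,,
\end{aligned}
\end{equation}
which is zero by \eqref{gprime}.
The functions $M,r^{(j)},\tau^{(j)}$ are coordinates on $\Sigma$,
and we have obtained \eqref{QI} with $k=M$ and $e=\tau$.

By \eqref{fv}, an element of $\mc A$ killed by $Q$ is a function of $r$ and $y$.
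In Case 1 it is constant, since $Qr$ and $Qy$ are independent.
In Case 2 it is an arbitrary function of $M$.
So the two types are inequivalent, and (a) is proved.

For (b), note that an equivalence preserves $r,v,z,u$,
and that the conclusions of Lemma \ref{lem:coord} hold for every normal form with $y=k$.
For type \eqref{II}, the spacetime scalars are the functions of $r$ and $k$, by \eqref{fv}.
The only freedom is therefore the choice of $y=\tilde k(r,k)$, which changes $w_0$ and $g_0$ as stated.
For type \eqref{I}, $M$ is unique up to reparametrization.
By \eqref{Qtau}, a pair $(g,w)$ gives a normal form exactly when $g$ is invertible,
$w_v=g/z$, and \eqref{gprime} holds.
These equations determine $g$ up to a factor $a(M)$, and then $w$ up to a summand $b(r,M)$.
This proves (b).

For (c), choose representatives of $M,g,v$ in $\mc V$, and put $G=(H-vD/r')/g$.
Then $G,D$ is a basis of $\mc I/\mc I^2$.
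The functional $\int G$ acts on $\mc A$ as $Z_\xi$ with $N=1/g$ and $S=-v/(gr')$.
For this $\xi$ we have $vN+r'S=0$ and $WN+\tau S=1$.
By \eqref{QI}, $Z_\xi$ kills $r,M,\tau$, hence all of $\mc A$.
So the variational derivatives of $G$ lie in $\mc I$.
This means that $dG=\partial\eta$ for some $\eta\in\mc A[\partial]^4$.

The image of $\eta$ in $\Omega_{\mc A}$ is killed by $\partial$.
Expand it in the basis $dM,dr^{(j)},dv^{(j)}$.
Looking at the highest $j$, we find that it equals $c\,dM$ with $c'=0$, so $c=c(M)$.
By \eqref{conormal}, $\eta=c(M)\,dM+d\chi$ with $\chi\in\mc I$, and therefore
$$
G\equiv c(M)M'+\chi'\pmod{\mc I^2}\,.
$$
Comparing the coefficients of $G$ in the basis $G,D$, we get $1=cP_1+\partial\circ P_2$
with $P_1,P_2\in\mc A[\partial]$.
Taking adjoints and applying them to $1$ gives $1=c\,P_1^*(1)$, so $c$ is invertible.
We may thus replace $M$ by $\int c(M)\,dM+\chi$.
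Then $G\equiv M'$ modulo $\mc I^2$, which is (c).
\end{proof}

\begin{remark}
In this proof $r$ enters only as a spacetime scalar with $r'\neq0$.
So the theorem also applies when the areal radius is some other spacetime scalar
built from the fields and their derivatives.
\end{remark}

\subsection{Birkhoff's theorem}

\begin{corollary}\label{cor:birkhoff}
Near a generic point of a vacuum theory, exactly one of the following holds.
\begin{enumerate}
\item[(a)] The theory is of type \eqref{I}.
The function $M$ is constant on each solution,
and the solutions with a given $M$ are the families of slices of the Finsler surface
\begin{equation}\label{hI}
h=\nu_t\;g\big(r,M,-\nu_r/\nu_t\big)\,,\qquad \nu=\nu_t\,dt+\nu_r\,dr\,.
\end{equation}
The vector field $\partial_t$ preserves $h$ and $r$.
\item[(b)] The theory is of type \eqref{II}.
All solutions are families of slices of the single Finsler surface
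$h=\nu_t\,g(r,t,-\nu_r/\nu_t)$, which need not have any symmetry.
\end{enumerate}
In both cases the covariance condition holds if and only if $g^2$ is a polynomial
of degree at most $2$ in $w$.
\end{corollary}

\begin{proof}
For type \eqref{I}, put $\vartheta=WN+\tau S$.
We have $Q\tau=\vartheta'$, so $(Q\vartheta)'=0$.
As in the proof of Lemma \ref{lem:Q}, $\partial$ is injective on $\Lambda^2$, so $Q\vartheta=0$.
Hence for any gauge evolution the form $\tau\,dx+\vartheta$ is closed, and we write it as $dt$.
For type \eqref{II} take $t=k$. In both cases $X=(t,r)$ satisfies
$$
X'=r'\,(w,1)\,,\qquad d_BX=N\,(W,V)+SX'\,.
$$
For the stated $h$, the unit conormal is $\nu=(dt-w\,dr)/g$, and differentiation gives
$$
\nabla h=(W,V)\,,\qquad \nabla^2h(\zeta,\zeta)=gg_{ww}\,(\zeta_r+w\zeta_t)^2\,.
$$
Since $\epsilon(X')=1$, we get $\nabla^2h(\epsilon,\epsilon)=gg_{ww}/r'^2=-\beta$.
So $X$ is a realization.

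Conversely, take a one-parameter family of curves $X$ with $r'\neq0$ and with slopes in the domain of $g$.
Define the lapse and the shift by the first equation in \eqref{real}.
Then \eqref{QI} holds with $k=M$, $e=t'$, or \eqref{QII} holds with $k=t$, so we obtain a solution.
The last statement follows from Theorem \ref{thm:finsler}(b).
\end{proof}

So a theory with more than one vacuum has exactly a one-parameter family of them, each with a Killing vector.
Suppose that it is covariant and that $\beta>0$.
Where $\partial_t$ is not null, a shift of $t$ by a function of $r$ and $M$ brings the metric to the form
$$
-F_1(r,M)\,dt^2+\frac{dr^2}{F_2(r,M)}+r\,d\Omega^2\,.
$$
Static families of this form already arise from second order constraints \cite{ZC26}.
Higher derivatives therefore produce no new families of static vacuum metrics.

\begin{remark}
The assumption $\beta\neq0$ cannot be dropped.
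The constraint $H=r'\,(\frac1{r'}\partial)^mk$ satisfies \eqref{hd} with $\beta=0$.
It forces $k$ to be a polynomial in $r$ of degree less than $m$,
and all $m$ coefficients of this polynomial are gauge invariant.
\end{remark}

\section{Holonomy modified black holes}

For a function $f(k)$, consider the constraint
\begin{equation}\label{lqg}
H=-\frac{e\,(1+f)}{2\sqrt r}+\sqrt r\,f_k\,p
+\frac{r'^2}{8\sqrt r\,e}+\frac{\sqrt r\,r''}{2e}-\frac{\sqrt r\,r'e'}{2e^2}\,.
\end{equation}
It satisfies \eqref{hd} with $\beta=rf_{kk}/(2e^2)$, see \cite{BPR14,BBY18}.
General relativity is the case $f=k^2$, and the standard holonomy modification is
$f=\sin^2(\delta k)/\delta^2$.
Where $r>0$ and $r'ef_{kk}\neq0$, this is a vacuum theory with $v=\sqrt r\,f_k$.

The coefficient of $N'$ in $Qk$ is $\sqrt r\,r'/(2e^2)$, and $N'$ does not occur in $Qr$ or $Qe$.
By Theorem \ref{thm:finsler}(b), the Cartan tensor is
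$$
C=\frac{r^{3/2}\,r'\,f_{kkk}}{4e^4}\,.
$$
In particular it is non-zero for the holonomy modification.

To find the geometry itself, put
$$
M=\frac{\sqrt r}2\Big(1+f-\frac{r'^2}{4e^2}\Big)\,,\qquad g=-\frac{2e}{r'}\,.
$$
Differentiating $M$, one checks that \eqref{lqg} equals $gM'+vD/r'$.
Here $QM$ has no term in $N'$, since the contributions of $k$ and $r'$ cancel.
So $M$ is a spacetime scalar with $M'=0$ in $\mc A$, and $(QM)'=0$ forces $QM=0$.
Since $\int M'$ generates the zero flow, the lapse $1/g$ and the shift $-v/(gr')$ do not move $v$.
By \eqref{Qrv}, this is equation \eqref{gprime}.
So $g$ is the function of the normal form \eqref{I}.

Let $R=\sqrt r$ be the areal radius and let $\mu=1/g$. Then
$$
\mu^2=1-\frac{2M}R+f(k)\,,\qquad z=2rf_{kk}\,\mu^2\,,
$$
and the equation $w_v=g/z$ becomes $w_k=1/(2R\mu^3)$.
By Corollary \ref{cor:birkhoff}, the vacuum of mass $M$ is the Finsler surface
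whose unit conormals at the point $(t,R)$ form the following curve, parametrized by $k$:
\begin{equation}\label{indicatrix}
\nu=\mu\,dt-\mu\Big(\int^k\frac{dk}{\mu^3}\Big)dR\,.
\end{equation}
The constant of integration can be absorbed in $t$.

For $f=k^2$, put $F=1-2M/R$. Where $F\neq0$ the integral is $k/(F\mu)$,
and \eqref{indicatrix} is the conic $\nu_t^2/F-F\nu_R^2=1$ of the Schwarzschild metric.
For $f=\sin^2(\delta k)/\delta^2$ the integral is elliptic, and the curve is not a conic centred at the origin.
Thus, wherever $\cos(2\delta k)\neq0$, the holonomy modified black hole is a Finsler spacetime
with Killing vector $\partial_t$, and it is not Lorentzian.

\end{document}
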